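\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Sum Capacity of\\ Two-way Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the linear deterministic interference channel (IC) whose feedback travels over a backward IC during a fraction $\lambda$ of the time. Suh, Wang and Tse gave inner and outer bounds on its sum capacity that agree outside one regime. We give a short, self-contained proof that their inner bound is the sum capacity in every regime. In the code, both receivers learn both interfering signals, which lets us treat weak and strong interference together. The main converse step adds two chain-rule expansions, one for each end of a link. The same step gives a proof in a few lines of the four-message outer bound that Suh, Cho and Tse derived using triple mutual information.
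\end{abstract}

\section{Introduction}

In a two-way channel~\cite{Shannon61}, what a node sends may depend on what it has heard, so one direction of a link can serve as feedback for the other. Feedback leaves the capacity of a memoryless point-to-point channel unchanged~\cite{Shannon56}. In an interference channel (IC), however, perfect feedback can bring an unbounded gain~\cite{SuhTse}, and part of this gain survives when feedback is carried by rate-limited bit pipes~\cite{VA,VSA}.

Suh, Wang and Tse~\cite{SWT} asked what happens when the feedback signals interfere with each other. Working in the Avestimehr-Diggavi-Tse (ADT) model~\cite{ADT}, they let the receivers use a backward IC for a fraction $\lambda$ of the time. Their main result consists of an inner and an outer bound, which determine the sum capacity except in a regime where both ICs have weak interference. Their inner bound uses three types of schemes, together with the known nonfeedback capacity. Their outer bound follows the nonfeedback converse and then controls the correction terms that feedback introduces.

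In this paper we give a simpler proof of both bounds, and the proof leaves no exceptional regime. For achievability, we note that on the levels carrying interfering bits, the weak and strong channels coincide up to an exchange of the receivers. One forward code and one decoder therefore serve both. For the converse, we treat the forward and backward interference generated by one link as a single variable $U$. One half of $U$ is known to the transmitter and the other half to the receiver. When we reveal $U$ to both, its entropy is paid only once, and no correction terms arise. The only tools are Fano's inequality and the basic properties of entropy.

{\bf Related Work:}
The closest later work is by Suh, Cho and Tse~\cite{SCT}, who characterized the forward and backward sum rates when there are four messages and the backward IC is always available. Their theorem contains the case $\lambda=1$ of Theorem~\ref{thm:capacity} below. In particular, the bound that closes the exceptional regime is due to them. Our contribution is its short proof, given here for every $\lambda$.

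Several ingredients are borrowed. Relaying the other user's bits comes from~\cite{SuhTse}, our level assignment with feedback is essentially that of~\cite{VA,SWT}, and the three feedback rules in Claim~\ref{claim:feedback} are those of~\cite{SWT}. Repetition across levels is a known device for the nonfeedback IC; see~\cite{BreslerTse}. The cutset and perfect-feedback bounds are known~\cite{SuhTse,Sahai,SWT}, and we reprove them. Revealing to a receiver the interference caused by its own transmitter goes back to~\cite{EGC,ETW} and is standard in this setting. Our accounting for a two-way exchange resembles that used in dependence balance~\cite{HW} and secret-key agreement~\cite{Maurer,AC}.

\section{Model}

We use the model of~\cite{SWT}. Throughout, $\{k,l\}=\{1,2\}$. User $k$ has a message $W_k$ of rate $R_k$ for user $\tilde{k}$, and the two messages are independent and uniform. The forward IC has $n$ direct and $m$ cross levels, and its signals are binary vectors of length $q=\max(n,m)\geq 1$, listed from the top level down. User $\tilde{k}$ receives
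\begin{align*}
Y_k = S^{q-n}X_k \oplus S^{q-m}X_l ,
\end{align*}
where $S$ shifts a vector down one level, dropping the last entry and inserting a zero on top. We write $X_k=(V_k,P_k)$. The \emph{common} part $V_k$ consists of the top $m$ levels, and the \emph{private} part $P_k$ of the remaining $p:=(n-m)^+$ levels. The backward IC is defined in the same way, with a tilde on every symbol: user $\tilde{k}$ sends $\tilde{X}_k$ and user $k$ receives $\tilde{Y}_k$.

A code of length $N$ fixes at most $\lambda N$ \emph{active} slots, where $0\leq\lambda\leq 1$. In the other slots all backward signals are zero. At time $i$, the input $X_{ki}$ is a function of $(W_k,\tilde{Y}_k^{i-1})$, and $\tilde{X}_{ki}$ is a function of $Y_k^{i-1}$. User $\tilde{k}$ estimates $W_k$ from $Y_k^N$. The sum capacity $C_{\sf sum}$ is the supremum of the values of $R_1+R_2$ attainable with vanishing average error probability.

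Let $\alpha=m/n\in[0,\infty]$, and put
\begin{align*}
r=\max(n-m,m),\qquad \tilde{r}=\max(\tilde{n}-\tilde{m},\tilde{m}).
\end{align*}
In each slot the forward IC has two properties:
\begin{align}
&(X_k,Y_k) \text{ determines } V_l, \label{eq:invert}\\
&H(Y_k|V_k)\leq r. \label{eq:levels}
\end{align}
The first holds because $S^{q-m}X_l$ is $V_l$ preceded by zeros. The second holds because $P_k$ and $V_l$ affect only the bottom $p$ and the bottom $m$ levels of $Y_k$, respectively. The backward IC has the corresponding properties.

\section{Main Results}

Define
\begin{align*}
C_{\sf pf}&=\max(2n-m,m)=m+2p,\\
C_{\sf no}&=
\begin{cases}
2n, & \alpha\geq 2,\\
2r, & \alpha<\frac{2}{3},\\
C_{\sf pf}, & \text{otherwise.}
\end{cases}
\end{align*}
These are the perfect-feedback and nonfeedback sum capacities~\cite{SuhTse,EGC,BreslerTse}, but the proofs use them only as abbreviations.

\begin{theorem}[Achievability]
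\label{thm:inner}
$C_{\sf sum}\geq R_{\sf sum}$, where
\begin{align*}
R_{\sf sum}=
\begin{cases}
\min\{C_{\sf no}+2\lambda\tilde{n},\,C_{\sf pf}\}, & \alpha\geq 2,\\
\min\{C_{\sf no}+2\lambda\tilde{r},\,C_{\sf pf}\}, & \alpha<\frac{2}{3},\\
C_{\sf no}, & \text{otherwise.}
\end{cases}
\end{align*}
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:inner} constructs zero-error codes.
\end{IEEEproof}

\begin{theorem}[Outer Bound]
\label{thm:outer}
For all channel parameters,
\begin{align}
C_{\sf sum}&\leq 2n+2\lambda\tilde{n}, \label{eq:cut}\\
C_{\sf sum}&\leq C_{\sf pf}, \label{eq:pf}\\
C_{\sf sum}&\leq 2r+2\lambda\tilde{r}. \label{eq:main}
\end{align}
\end{theorem}
\begin{IEEEproof}
The three bounds are derived in Section~\ref{sec:outer}.
\end{IEEEproof}

\begin{theorem}[Sum Capacity]
\label{thm:capacity}
$C_{\sf sum}=R_{\sf sum}$ for all $(n,m,\tilde{n},\tilde{m})$ and all $\lambda$.
\end{theorem}
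\begin{IEEEproof}
If $\alpha\leq 2$, then $2n\geq C_{\sf pf}$ and \eqref{eq:cut} is redundant. If $\alpha\geq\frac{2}{3}$, then $2r\geq 2m\geq C_{\sf pf}$ and \eqref{eq:main} is redundant. In each regime the minimum of the remaining bounds is $R_{\sf sum}$.
\end{IEEEproof}

These statements contain Theorems 1--3 of~\cite{SWT}. The inner bound there is the same. The outer bound there is $R_{\sf sum}$ with $\tilde{r}$ replaced by $\max(\tilde{n},\tilde{m})\geq\tilde{r}$, and the capacity statement excludes the regime $\alpha<\frac{2}{3}$, $\tilde{m}<\tilde{n}$.

\section{Proof of Achievability}
\label{sec:inner}

{\bf Reduction to the Common Levels:}
Let $d=|n-m|$ and
\begin{align*}
Z_k=V_k\oplus S^dV_l\in\mathbb{F}_2^m .
\end{align*}
The top $m$ levels of $Y_k$ equal $Z_k$ if $m\leq n$, and $Z_l$ if $m>n$. We will choose the common parts so that \emph{either one of $Z_1^N$ and $Z_2^N$ determines both $V_1^N$ and $V_2^N$}. User $\tilde{k}$ can then cancel both common parts from $Y_k^N$ and read $P_k^N$. So we fill the private levels with fresh message bits, which adds $2p$ to the sum rate. Note that $2d\leq m$ exactly when $\frac{2}{3}\leq\alpha\leq 2$.

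\subsection{Without Feedback: $\frac{2}{3}\leq\alpha\leq 2$}

In each slot, user 1 sends $V_1=(u,0^d)$, where $u$ consists of $m-d$ fresh bits. User 2 repeats $d$ fresh bits periodically to fill $V_2$, so that any $d$ consecutive entries determine $V_2$. (If $d=0$, take $V_2=0$.)

The first $d$ entries of $Z_2$ are the first $d$ entries of $V_2$. Since $2d\leq m$, the last $d$ entries of $Z_1$ are entries $m-2d+1,\dots,m-d$ of $V_2$. Hence either vector reveals $V_2$. Cancelling $V_2$ leaves $(u,0^d)$ or $(0^d,u)$, which reveals $V_1$. The sum rate is $m+2p=C_{\sf pf}=R_{\sf sum}$.

\subsection{With Feedback: $\alpha<\frac{2}{3}$ or $\alpha>2$}

Let $c=(m-d)^+$ and $g=m-2c$. Since $2d>m$, we have $g\geq 0$. In each slot user $k$ sends $V_k=(u_k,x_k,0^c)$, where $u_k$ consists of $c$ fresh bits and $x_k\in\mathbb{F}_2^g$. Only the first $c$ entries of $V_l$ survive the shift $S^d$, so
\begin{align}
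\label{eq:Z}
Z_k=(u_k,x_k,u_l).
\end{align}
It remains to make each of the streams $x_1^N$, $x_2^N$ determine the other. We do so by letting each user repeat what the other has sent.

Let $f=\tilde{n}$ if $m>n$, and $f=\tilde{r}$ if $m<n$. Use $B+2$ blocks of $L$ slots, with $\lfloor\lambda L\rfloor$ active slots in each block, and set
\begin{align*}
t=\min\{\lfloor gL/2\rfloor,\ f\lfloor\lambda L\rfloor\}.
\end{align*}
Let $s_k(b)$ consist of $t$ fresh bits of user $k$ for $1\leq b\leq B$, and of $t$ zeros for other $b$. In block $b$, the $gL$ bits of the stream $x_k$ are
\begin{align}
\label{eq:stream}
\big(s_k(b),\ s_l(b-2),\ 0,\dots,0\big).
\end{align}
Claim~\ref{claim:feedback} below shows that user $k$ knows $s_l(b-2)$ in time.

By \eqref{eq:stream}, either stream lists every $s_1(b)$ and every $s_2(b)$, and so determines the other stream. By \eqref{eq:Z}, both receivers therefore recover $V_1^N$ and $V_2^N$. As $B,L\to\infty$, the sum rate $2(p+c)+\frac{2tB}{(B+2)L}$ tends to
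\begin{align*}
2(p+c)+\min\{2\lambda f,\ g\}.
\end{align*}
This equals $R_{\sf sum}$. Indeed, $p+c$ is $n$ if $m>n$ and $r$ if $m<n$, so $2(p+c)=C_{\sf no}$, while $2(p+c)+g=2p+m=C_{\sf pf}$.

\begin{claim}
\label{claim:feedback}
During block $b+1$, the backward IC can deliver $s_2(b)$ to user 1 and $s_1(b)$ to user 2.
\end{claim}
\begin{IEEEproof}
Each user $\tilde{k}$ returns $t$ of the bits that it received in block $b$. It uses $f$ levels of each active slot and sends zeros elsewhere.

If $m>n$, user $\tilde{k}$ has seen $s_l(b)$ and sends it on the top $\tilde{n}$ levels. At user $k$, the cross signal depends only on $s_k(b)$ and can be cancelled. The direct link delivers $s_l(b)$.

If $m<n$ and $f=\tilde{m}$, user $\tilde{k}$ has seen $s_k(b)$ and sends it on the top $\tilde{m}$ levels. User $k$ cancels the direct signal, and the cross link delivers $s_l(b)$.

If $m<n$ and $f=\tilde{n}-\tilde{m}>\tilde{m}$, user $\tilde{k}$ takes the $t$ received bits on which $s_l(b)$ landed. It sends them on its $\tilde{n}-\tilde{m}$ private levels, so there is no backward interference. Since $Y_k=X_k\oplus(0^d,V_l)$, user $k$ obtains $s_l(b)$ by subtracting its own input.
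\end{IEEEproof}

\section{Proof of Outer Bound}
\label{sec:outer}

Fix a sequence of codes with vanishing error probability. By Fano's inequality, $H(W_k|Y_k^N)\leq N\epsilon_N$ with $\epsilon_N\to 0$. Each bound follows from the corresponding inequality below on dividing by $N$ and letting $N\to\infty$.

\subsection{Proof of~\eqref{eq:cut}}

Let $G$ consist of the top $n$ levels of $X_1$ in all slots and the top $\tilde{n}$ levels of $\tilde{X}_2$ in the active slots. From $(W_2,G)$ one can compute $(Y_1^N,\tilde{Y}_2^N)$ recursively: the past $(Y_1^{i-1},\tilde{Y}_2^{i-1})$ and $W_2$ give $\tilde{X}_{1i}$ and $X_{2i}$, and these together with $G$ give $(Y_{1i},\tilde{Y}_{2i})$. Hence
\begin{align*}
NR_1=H(W_1|W_2)&\leq H(G)+H(W_1|Y_1^N)\\
&\leq N(n+\lambda\tilde{n}+\epsilon_N).
\end{align*}
The same bound holds for $R_2$.

\subsection{Proof of~\eqref{eq:pf}}

The same recursion runs with $(Y_2^N,P_1^N)$ in place of $G$. Indeed, $Y_2^{i-1}$ gives $\tilde{X}_{2i}$, and $(X_{2i},Y_{2i},P_{1i})$ gives $X_{1i}$ by \eqref{eq:invert}. So $(W_2,Y_2^N,P_1^N)$ determines $Y_1^N$, and
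\begin{align*}
&N(R_1+R_2)\\
&\quad\leq H(Y_2^N,P_1^N)+H(W_2|Y_2^N)+H(W_1|Y_1^N)\\
&\quad\leq N(q+p+2\epsilon_N)=N(C_{\sf pf}+2\epsilon_N).
\end{align*}

\subsection{Proof of~\eqref{eq:main}}

Let $U_{ki}=(\tilde{V}_{ki},V_{ki})$ be the interference generated at time $i$ by users $\tilde{k}$ and $k$. Since
\begin{align*}
NR_k=H(W_k|U_k^N)+I(W_k;U_k^N),
\end{align*}
the bound is the sum of the two cases of the following claim.

\begin{claim}
\label{claim:key}
For $\{k,l\}=\{1,2\}$,
\begin{align*}
H(W_k|U_k^N)+I(W_l;U_l^N)\leq N(r+\lambda\tilde{r}+\epsilon_N).
\end{align*}
\end{claim}
\begin{IEEEproof}
Apply the chain rule slot by slot, taking first $\tilde{V}_{ki}$, then $V_{ki}$, then the channel output. Dropping conditioning and using \eqref{eq:levels} for the outputs, we obtain
\begin{align}
H(U_k^N,Y_k^N)&\leq \sum_i H(V_{ki}|U_k^{i-1},\tilde{V}_{ki})+Nr, \label{eq:rx}\\
H(U_k^N,\tilde{Y}_k^N|W_k)&\leq \sum_i H(\tilde{V}_{ki}|U_k^{i-1})+N\lambda\tilde{r}. \label{eq:tx}
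\end{align}
There is no term for $\tilde{V}_{ki}$ in \eqref{eq:rx}, because it is a function of $Y_k^{i-1}$. There is no term for $V_{ki}$ in \eqref{eq:tx}, because it is a function of $(W_k,\tilde{Y}_k^{i-1})$.

The two sums add up to exactly $H(U_k^N)$. We add \eqref{eq:rx} and \eqref{eq:tx} and subtract this entropy. With the superscript $N$ omitted,
\begin{align*}
N(r+\lambda\tilde{r})
&\geq H(Y_k|U_k)+H(U_k,\tilde{Y}_k|W_k)\\
&\overset{(a)}{\geq} I(W_k;Y_k|U_k)+H(U_k,\tilde{Y}_k,Y_k|W_k)\\
&\overset{(b)}{\geq} I(W_k;Y_k|U_k)+H(U_l|W_k)\\
&\overset{(c)}{\geq} H(W_k|U_k)-N\epsilon_N+I(W_l;U_l).
\end{align*}
In $(a)$ we split $H(Y_k|U_k)$ into $I(W_k;Y_k|U_k)+H(Y_k|U_k,W_k)$ and condition the last term further on $\tilde{Y}_k$. For $(b)$, the variables $(W_k,\tilde{Y}_k,Y_k)$ determine the inputs $X_k$ and $\tilde{X}_k$, and hence $U_l$ by \eqref{eq:invert} and its backward version. Step $(c)$ uses Fano's inequality and
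\begin{align*}
H(U_l|W_k)\geq I(W_l;U_l|W_k)\geq I(W_l;U_l),
\end{align*}
which holds because the messages are independent.
\end{IEEEproof}

\begin{remark}[Paying for the Interference Once]
The nonfeedback converse reveals $V_k$ to user $\tilde{k}$ and cancels the cost against the interference at user $\tilde{l}$. That cancellation needs $V_k$ to be independent of $W_l$, which fails under feedback. In Claim~\ref{claim:key}, the costs at the two ends of a link are complementary halves of one chain rule, and only the messages need to be independent. $\Box$
\end{remark}

\section{Two-way IC with Four Messages}

This section is not needed for Theorems~\ref{thm:inner}--\ref{thm:capacity}. It shows that the same argument gives the four-message bound of~\cite{SCT}. Suppose that user $\tilde{k}$ also has a uniform message $\tilde{W}_k$ of rate $\tilde{R}_k$ for user $k$, and that all four messages are independent. Each user may use its own message in encoding and decoding. Write $M_k=(W_k,\tilde{W}_k)$ and omit the superscript $N$.

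Inequality \eqref{eq:tx} is unchanged, and \eqref{eq:rx} holds with its left side conditioned on $\tilde{W}_k$. Therefore
\begin{align*}
&N(r+\lambda\tilde{r})+H(U_k)\\
&\geq H(U_k,Y_k|\tilde{W}_k)+H(U_k,\tilde{Y}_k|W_k)\\
&\overset{(a)}{\geq} N\rho_k+H(U_k,Y_k|M_k)+H(U_k,\tilde{Y}_k|M_k)\\
&\overset{(b)}{\geq} N\rho_k+H(U_k|M_k)+H(U_k,\tilde{Y}_k,Y_k|M_k)\\
&\overset{(c)}{\geq} N\rho_k+H(U_k|M_k)+I(M_l;U_l),
\end{align*}
where $\rho_k=R_k+\tilde{R}_k-2\epsilon_N$. Here $(a)$ is Fano's inequality at users $\tilde{k}$ and $k$, $(b)$ is submodularity of entropy, and $(c)$ is argued as in Claim~\ref{claim:key} with $(M_k,M_l)$ in place of $(W_k,W_l)$. Thus
\begin{align*}
N\rho_k\leq N(r+\lambda\tilde{r})+I(M_k;U_k)-I(M_l;U_l).
\end{align*}
The mutual informations cancel when we sum over $k$, leaving
\begin{align*}
R_1+R_2+\tilde{R}_1+\tilde{R}_2\leq 2r+2\lambda\tilde{r}.
\end{align*}
For $\lambda=1$ this is the fourth inequality of~\cite[Theorem 1]{SCT}.

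\section{Discussion}

\subsection{Comparison with Earlier Proofs}

The converse of~\cite{SWT} carries eight correction terms, bounds them in a separate claim, and arrives at $\max(\tilde{n},\tilde{m})$ in place of $\tilde{r}$. The sharp constant was obtained in~\cite{SCT} through triple mutual information. Here it comes from the two expansions \eqref{eq:rx} and \eqref{eq:tx} and one four-line chain.

The achievability proof of~\cite{SWT} describes its schemes through examples, treats weak and strong interference separately, and relies on the nonfeedback capacity theorem. Here \eqref{eq:Z} and \eqref{eq:stream} give one explicit feedback code for both regimes, including the timing of the feedback, and the nonfeedback regime takes a one-slot code. The schemes of~\cite{SCT} solve the harder problem of carrying backward messages as well. We do not reprove that part of their result.

\subsection{Net Feedback Gain}

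Whether feedback repays its cost was left open in~\cite{SWT} for $\alpha<\frac{2}{3}$ and $\tilde{m}<\frac{2}{3}\tilde{n}$. In that regime the backward IC has nonfeedback sum capacity $2\tilde{r}$, so its active slots could carry backward messages at sum rate $2\lambda\tilde{r}$. By \eqref{eq:main}, using them for feedback gains at most this amount. There is thus no net gain for any $\lambda$, in agreement with the conclusion of~\cite{SCT} for four messages.

\section{Conclusion}

The sum capacity of the symmetric two-way ADT deterministic IC with two forward messages is
\begin{align*}
\min\{2n+2\lambda\tilde{n},\ \max(2n-m,m),\ 2r+2\lambda\tilde{r}\}.
\end{align*}
It is approached by zero-error linear codes in which each receiver learns both common signals. Two of the matching bounds follow by reconstructing a receiver's output, and the third by applying the chain rule at the two ends of a link.

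\end{document}
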